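# Sound and Complete Inference Systems for Fair Termination and Fair Subtyping of Higher-Order Sessions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A process is *fairly terminating* if successful termination always remains within reach. Several session type systems guarantee this property, but none is known to accept all the processes that enjoy it. We prove that a type system with purely local rules, in which processes have ranks and messages have prices, is sound and *complete* for fair termination. The result holds for a linear calculus with recursion, non-determinism, delegation and unbounded session creation, with no finiteness assumption on processes. Finite-control processes have finite derivations. The type system allows unrestricted co/contravariance of exchanged channels. For ordinary session types, which carry no prices, we determine how much variance preserves liveness. The resulting higher-order fair subtyping takes the maximum of two ranks when a channel is received and their sum when a channel is sent. It is decidable in polynomial time.

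## 1. Introduction

A communicating program should never send a message that its partner cannot handle, and it should be able to finish the conversations that it starts. The first requirement is a safety property, which session types [Hon93] enforce by checking each process separately against a protocol. The second is a liveness property. *Fair termination* combines them: whatever has happened so far, the program can still reach a state in which every session is properly closed.

Ciccone and Padovani [CP22a] used inference systems with corules to characterize fair termination, fair compliance and fair subtyping exactly. Their theorems concern the types of a single first-order session. For programs that interleave sessions, create new ones and send them in messages, a series of type systems has been proved sound [CP22b, CP22c, CDP22, DP24, PZ25]. Two questions remain. The first is whether an *exact* characterization survives the passage from types to programs. The second, which closes [CP22a], is how much variance of higher-order types fair subtyping can tolerate.

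There is reason to doubt that the first question has a positive answer. A path to termination is a global object. It may require distant processes to make coordinated choices, and the right choices may depend on events that those processes never observe. A typing derivation, in contrast, treats each process in isolation and describes each session by one type.

We show that local reasoning nevertheless suffices, and we address the second question too.

- **Fair termination.** A closed linear process is fairly terminating if and only if it is typable in the system of Table 2 (Theorem 3.4). The process may have infinitely many states and is not assumed to be typable in any simpler system.
- **Fair compliance.** Two processes connected by a session are fairly terminating together if and only if they can be typed separately with dual types (Corollary 3.5).
- **Fair subtyping.** With prices in types, full variance is sound. Without them, we characterize the fair subtyping induced by process clients on higher-order types that can always terminate (Theorem 6.3).

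The completeness proof has three steps. A Baire category argument gives one way of resolving all choices that leads to termination and still does so after any finite number of mistakes. A non-interference argument bounds the work left to each thread using only information that has reached that thread. An orthogonality construction turns these bounds into types.

**Structure of the paper.** Section 2 defines processes and Section 3 presents the type system. We prove soundness in Section 4 and completeness in Section 5. Section 6, which depends only on Section 2, studies subtyping. Section 7 discusses related work and the limits of our results.

## 2. Syntax and Semantics of Processes

We let $l$ range over a countable set of *labels* and $x,y,z$ over *channels*. Our calculus is essentially that of [CP22b] without casts, extended with countable choice and independent parallel composition.

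**Definition 2.1 (processes).** Processes are the possibly infinite trees generated by

$$
\begin{aligned}
P,Q ::={}& \mathsf{close}\,x \;\mid\; x!l.P \;\mid\; x!y.P && \text{outputs on } x\\
\mid{}\;& \mathsf{wait}\,x.P \;\mid\; x?\{l:P_l\}_{l\in L} \;\mid\; x?(y).P && \text{inputs on } x\\
\mid{}\;& (P\parallel Q) \;\mid\; (x)(P\parallel Q) && \text{forks}\\
\mid{}\;& \textstyle\bigoplus_{i\in\mathbb N}P_i \;\mid\; \mathsf{done} && \text{choice, termination}
\end{aligned}
$$

where $L\neq\emptyset$. The forms $x?(y)$ and $(x)$ bind $y$ and $x$, respectively. Every subterm must have a finite set $\mathrm{fn}$ of free channels and must be *linear*:

- $x\notin\mathrm{fn}(P)$ in $\mathsf{wait}\,x.P$, whereas the subject $x$ of any other prefix is free in each of its continuations;
- $y\notin\mathrm{fn}(P)$ in $x!y.P$, and $y\in\mathrm{fn}(P)\setminus\{x\}$ in $x?(y).P$;
- all branches of a label input or of a choice have the same free channels;
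- the two sides of $P\parallel Q$ share no channel, and those of $(x)(P\parallel Q)$ share exactly $x$.

Linearity only says who owns each channel. It imposes nothing on the messages exchanged. Recursive definitions stand for their unfoldings, and $P\oplus Q$ is the choice whose first branch is $P$ and whose other branches are $Q$.

A *configuration* is a finite multiset of processes, called *threads*. Each free channel must occur in exactly two threads, and the multigraph with threads as vertices and channels as edges must be a forest. Its connected components are called *trees*. The reductions in Table 1 apply to any sub-multiset of a configuration and preserve these conditions. We write $\Rightarrow$ for the reflexive, transitive closure of $\to$. A *run* is a sequence of reductions.

$$
\begin{array}{rcll}
\mathsf{done} &\to& \emptyset\\
\bigoplus_i P_i &\to& P_j & j\in\mathbb N\\
P\parallel Q &\to& P,\ Q\\
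(x)(P\parallel Q) &\to& P,\ Q & x \text{ fresh}\\
\mathsf{close}\,x,\ \ \mathsf{wait}\,x.Q &\to& Q\\
x!l'.P,\ \ x?\{l:Q_l\}_{l\in L} &\to& P,\ Q_{l'} & l'\in L\\
x!y.P,\ \ x?(z).Q &\to& P,\ Q\{y/z\}
\end{array}
$$

*Table 1. Reduction of configurations.*

**Definition 2.2 (fair termination).** A configuration $C$, in particular a closed process, is *fairly terminating* if $C\Rightarrow C'$ implies $C'\Rightarrow\emptyset$.

This excludes communication errors, deadlocks and livelocks. It amounts to deadlock freedom together with termination under full fairness [PZ25].

**Example 2.3.** Two players send bits to a referee, who stops the game when the bits differ:

$$
\begin{aligned}
\mathit{Player}(x) &= x!0.\mathit{Reply}(x)\oplus x!1.\mathit{Reply}(x)\\
\mathit{Reply}(x) &= x?\{\mathsf{again}:\mathit{Player}(x),\ \mathsf{stop}:\mathsf{close}\,x\}\\
\mathit{Ref} &= x?\{0:y?\{0:\mathit{Again},\,1:\mathit{Stop}\},\ 1:y?\{0:\mathit{Stop},\,1:\mathit{Again}\}\}\\
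\mathit{Again} &= x!\mathsf{again}.y!\mathsf{again}.\mathit{Ref}\\
\mathit{Stop} &= x!\mathsf{stop}.y!\mathsf{stop}.\mathsf{wait}\,x.\mathsf{wait}\,y.\mathsf{done}
\end{aligned}
$$

The process $(x)(\mathit{Player}(x)\parallel(y)(\mathit{Ref}\parallel\mathit{Player}(y)))$ is fairly terminating. Yet no branch of *Player* is good in itself, since the game goes on forever if both players keep selecting it. ∎

## 3. Session Types and Typing Rules

**Definition 3.1 (session types).** Session types are the possibly infinite trees generated by

$$
p\in\{?,!\}\qquad\quad \theta ::= \mathsf{end}\mid l\mid\langle U\rangle \qquad\quad S,T,U,V ::= p\{\theta_i^{k_i}.S_i\}_{i\in I}
$$

where $I$ is any index set, $k_i\in\mathbb N$, and the continuation $S_i$ is absent when $\theta_i=\mathsf{end}$. The *dual* $S^\perp$ is obtained by flipping the polarity and dualizing the continuations. Payloads $U$ are left unchanged.

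Each summand describes a message: a termination signal, a label, or a channel of type $U$. Its *price* $k_i$ is paid by the sender to the receiver. Different summands may describe the same message.

**Definition 3.2 (subtyping).** Write $\theta^k\preceq\eta^h$ if $k\ge h$ and either $\theta=\eta$ is $\mathsf{end}$ or a label, or $\theta=\langle U\rangle$ and $\eta=\langle V\rangle$ with $U\le V$. Then $\le$ is the largest relation such that $p\{\theta_i^{k_i}.S_i\}_{i\in I}\le q\{\eta_j^{h_j}.T_j\}_{j\in J}$ implies $p=q$ and

- if $p={?}$, then for every $i$ there is $j$ with $\theta_i^{k_i}\preceq\eta_j^{h_j}$ and $S_i\le T_j$;
- if $p={!}$, then for every $j$ there is $i$ with $\eta_j^{h_j}\preceq\theta_i^{k_i}$ and $S_i\le T_j$.

The conditions on absent continuations are void.

This is the subtyping of Gay and Hole [GH05], covariant in received channels and contravariant in sent ones, with a comparison of prices added. Routine coinductions show that $\le$ is a preorder and that $S\le T$ if and only if $T^\perp\le S^\perp$.

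A judgment $\Gamma\vdash^n P$ assigns types to exactly the free channels of $P$ and a *rank* $n\in\mathbb N$ to $P$. In Table 2, $T\ni{!}\theta^k.S$ means that $T$ is an output type with that summand. Premises and conditions indexed by $i$ are required for all $i$.

| Rule | Conclusion | Premises | Conditions |
|---|---|---|---|
| t-done | $\emptyset\vdash^n\mathsf{done}$ | | $0<n$ |
| t-choice | $\Gamma\vdash^n\bigoplus_i P_i$ | $\Gamma\vdash^{m_i}P_i$ | $m_j<n$ for some $j$ |
| t-par | $\Gamma,\Delta\vdash^n P\parallel Q$ | $\Gamma\vdash^{m}P$ and $\Delta\vdash^{m'}Q$ | $m+m'<n$ |
| t-cut | $\Gamma,\Delta\vdash^n(x)(P\parallel Q)$ | $\Gamma,x:S\vdash^{m}P$ and $\Delta,x:S^\perp\vdash^{m'}Q$ | $m+m'<n$ |
| t-close | $x:T\vdash^n\mathsf{close}\,x$ | | $T\ni{!}\mathsf{end}^k$, $k<n$ |
| t-select | $\Gamma,x:T\vdash^n x!l.P$ | $\Gamma,x:S\vdash^m P$ | $T\ni{!}l^k.S$, $m+k<n$ |
| t-send | $\Gamma,x:T,y:U\vdash^n x!y.P$ | $\Gamma,x:S\vdash^m P$ | $T\ni{!}\langle U\rangle^k.S$, $m+k<n$ |
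| t-wait | $\Gamma,x:{?}\{\mathsf{end}^{k_i}\}_{i\in I}\vdash^n\mathsf{wait}\,x.P$ | $\Gamma\vdash^{m_i}P$ | $m_i\le n+k_i$ |
| t-branch | $\Gamma,x:{?}\{l_i^{k_i}.S_i\}_{i\in I}\vdash^n x?\{l:P_l\}_{l\in L}$ | $\Gamma,x:S_i\vdash^{m_i}P_{l_i}$ | $l_i\in L$, $m_i\le n+k_i$ |
| t-receive | $\Gamma,x:{?}\{\langle U_i\rangle^{k_i}.S_i\}_{i\in I}\vdash^n x?(y).P$ | $\Gamma,x:S_i,y:U_i\vdash^{m_i}P$ | $m_i\le n+k_i$ |
| t-sub | $\Gamma\vdash^n P$ | $\Delta\vdash^n P$ | $\Gamma\le\Delta$ pointwise |

*Table 2. Inference system for fair termination.*

The rules are interpreted coinductively, except that [t-sub] may not be applied twice in a row. Ranks supply the well-founded ingredient that corules supply in [CP22a]. There is no global validity condition on derivations, and [t-cut] checks nothing about a session beyond duality.

**Example 3.3.** For a bit $b$, let

$$
S_b={!}\{b^0.T_b,\ (1-b)^6.T_b\}\qquad\quad T_b={?}\{\mathsf{again}^2.S_b,\ \mathsf{stop}^0.{!}\{\mathsf{end}^0\}\}.
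$$

In Example 2.3 we have $x:T_b\vdash^1\mathit{Reply}(x)$ and $x:S_b\vdash^3\mathit{Player}(x)$. We also have $x:S_0^\perp,y:S_1^\perp\vdash^3\mathit{Ref}$, with ranks 3 for *Stop* and 9 for *Again*. The types break the symmetry between the players. A player who does not send the bit assigned to it pays for one more round. ∎

We say that a process is *finite-control* if it has finitely many subterms up to renaming and there is a bound on the number of forks along each branch of its tree. This holds for finite systems of definitions in which no recursion goes through a fork. Delegation is unrestricted.

**Theorem 3.4.** Let $P$ be a closed process.

1. $P$ is fairly terminating if and only if $\emptyset\vdash^n P$ for some $n$.
2. If $P$ is fairly terminating and finite-control, then it has a derivation with finitely many distinct judgments up to renaming, all of whose types are regular and finitely branching.

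The derivations that we construct do not use [t-sub]. Inverting [t-cut] gives the following consequence.

**Corollary 3.5 (fair compliance).** If $\mathrm{fn}(P)=\mathrm{fn}(Q)=\{x\}$, then $(x)(P\parallel Q)$ is fairly terminating if and only if $x:S\vdash^m P$ and $x:S^\perp\vdash^n Q$ for some $S$, $m$ and $n$.

**Remark 3.6.** Repeated summands are needed. Suppose that a process chooses a label in $\{a,b\}$, sends on $x$ a channel $y$ on which that label will arrive, and then sends the same label on $x$. Its partner may accept only matching labels. A single summand $\langle U\rangle^k.S$ would have to allow both labels in $U$ and both in $S$, and hence the mismatched combinations as well. ∎

## 4. Soundness

Say that $S$ and $T$ are *compatible* if $S^\perp\le T$. Compatibility is symmetric and is preserved when either type is replaced by a supertype. A configuration is *typed* if each thread is given a derivable judgment and the two types of each channel are compatible. Its *weight* is the sum of the ranks.

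**Lemma 4.1.** Every reduct of a typed configuration can be typed. Every non-empty typed configuration reduces to a typed configuration of smaller weight.

*Proof.* Replacing the conclusion of [t-sub] by its premise preserves compatibility and weight. So we may assume that no thread is typed by [t-sub].

The reduction of $\mathsf{done}$ or of a fork preserves typing and decreases the weight. The reduction of a choice preserves typing, and it decreases the weight for the branch $j$ of [t-choice].

Next, suppose that both threads holding $x$ are inputs or outputs on $x$. By compatibility one is an output and the other is an input. Let $n$ and $n'$ be their ranks, and let $\theta^k.S$ be the summand used by the sender. By compatibility the receiver's type has a summand $\eta^h.T$ with $\theta^k\preceq\eta^h$ and $S^\perp\le T$. The receiver's rule accepts this summand, so the two threads synchronize. The premises of the two rules type the reduct: $S$ and $T$ are compatible, and a delegated channel only moves to a supertype. The new ranks satisfy $m+k<n$ (with $m=0$ for $\mathsf{close}$) and $m'\le n'+h\le n'+k$. Hence the weight decreases.

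It remains to see that one of these cases applies. If every thread is an input or an output, map each thread to its subject. A non-empty forest has more vertices than edges, so two threads are mapped to the same channel. ∎

The "if" part of Theorem 3.4(1) follows. Every configuration reachable from a typed process is typed, and it reduces to $\emptyset$ by induction on its weight.

## 5. Completeness

Throughout this section $P_0$ is a closed, fairly terminating process. Runs start from $P_0$ unless stated otherwise.

### 5.1 Plans

Give each thread an *address* $a\in\{0,1\}^*$ and a *counter* $c\in\mathbb N$, initially $\varepsilon$ and $0$. A fork at address $a$ produces threads with addresses $a0$ and $a1$ and with counter $0$. If it creates a channel, we name that channel $a$. A choice takes place at the *point* $(a,c)$ and increments the counter. Communications change neither address nor counter. Each point is used at most once in a run.

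An *oracle* $\omega$ maps points to $\mathbb N$. An *$\omega$-run* selects the branch $\omega(q)$ whenever it makes a choice at point $q$.

**Lemma 5.1.** If some $\omega$-run from $C$ reaches $\emptyset$ in $N$ steps, then every maximal $\omega$-run from $C$ does.

*Proof.* Given $\omega$, each thread has one possible action and at most one partner for it. So two distinct steps from the same configuration involve disjoint threads, and they commute. The claim follows by induction on $N$. ∎

Fix an oracle $\omega^*$. A *deviation* is a pair $(q,i)$ with $i\ne\omega^*(q)$. A run *performs* it by selecting branch $i$ at $q$. Every run also performs a dummy deviation $\mathsf{start}$ before its first step. For a finite set $D$ of deviations at distinct points, let $\omega_D$ be $\omega^*$ overridden by $D$.

**Definition 5.2 (plan).** A *plan* consists of an oracle $\omega^*$ and a function $F$ from deviations, including $\mathsf{start}$, to $\mathbb N$. For every such $D$ and every maximal $\omega_D$-run $\rho$, we require that

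1. $\rho$ is finite and ends in $\emptyset$;
2. if $\rho$ performs all of $D$, then some $d\in D\cup\{\mathsf{start}\}$ is followed by at most $F(d)$ steps of $\rho$.

**Lemma 5.3.** $P_0$ has a plan.

*Proof.* Call an oracle *terminating* if its maximal runs end in $\emptyset$. We first show that every finite partial oracle $\pi$ has a finite extension $\pi'$ all of whose total extensions are terminating.

Among the finite runs that agree with $\pi$, take one that uses as many points of $\mathrm{dom}\,\pi$ as possible. By fair termination it extends to a run ending in $\emptyset$. The extension uses no point of $\mathrm{dom}\,\pi$. Otherwise we could follow $\pi$ at the first such point, contradicting maximality. Let $\pi'$ be $\pi$ together with the choices of this run, and apply Lemma 5.1.

Now enumerate the finite partial oracles as $\delta_1,\delta_2,\dots$ and let $\pi_0$ be empty. Given $\pi_{n-1}$, apply the claim to $\pi_{n-1}$ overridden by $\delta_n$, obtaining $\pi'$. Let $\pi_n$ extend $\pi_{n-1}$ with the values of $\pi'$ outside $\mathrm{dom}\,\pi_{n-1}\cup\mathrm{dom}\,\delta_n$. Let $\omega^*$ be any oracle extending all the $\pi_n$. For every $n$, the oracle $\omega^*$ overridden by $\delta_n$ extends the corresponding $\pi'$, so it is terminating. This proves condition 1.

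Finally, enumerate the deviations as $d_1,d_2,\dots$ and put $d_0=\mathsf{start}$. Let $F(d_m)$ be the greatest length of an $\omega_D$-run with $D\subseteq\{d_1,\dots,d_m\}$. This is finite by Lemma 5.1, because there are finitely many such $D$. Condition 2 holds for the element of $D\cup\{\mathsf{start}\}$ with the greatest index. ∎

**Lemma 5.4.** If $P_0$ is finite-control, then for some $M$ it has a plan in which $F$ is constantly $M$ and $\omega^*(a,c)$ depends only on $a$ and $c\bmod M$.

*Proof.* The set $A$ of reachable addresses is finite. So is the number $N$ of reachable configurations, taken with addresses, without counters and up to renaming. Choose $b$ such that every branch of every choice occurs among its first $b$ branches. Then every reachable configuration has a run to $\emptyset$ of at most $N$ steps that selects only indices below $b$.

Fill a table indexed by $A\times\{0,\dots,M-1\}$ with independent uniform values in $\{0,\dots,b-1\}$. Let $\omega^*(a,c)$ be the entry at $(a,c\bmod M)$, and $0$ if $a\notin A$. Fix a reachable configuration and any counters for its threads. Follow $\omega^*$ under a fixed scheduler for $\lfloor M/N\rfloor$ blocks of $N$ steps. No entry is read twice within $M$ steps.

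At the start of each block, the current configuration has a run to $\emptyset$ that consults at most $N$ entries, all unread. With probability at least $b^{-N}$ the table agrees with that run, and then the block ends in $\emptyset$ by Lemma 5.1. Taking a union bound over configurations and counters modulo $M$, the probability that some starting point fails to terminate is at most

$$N\,M^{|A|}\,(1-b^{-N})^{\lfloor M/N\rfloor}.$$

This is less than 1 for large $M$. So for some table, every maximal $\omega^*$-run from every reachable configuration ends in $\emptyset$ within $M$ steps. Both conditions of Definition 5.2 follow by considering the last deviation performed by $\rho$. ∎

### 5.2 Fuel

Fix a plan. Give each thread an integer called its *fuel*, initially $F(\mathsf{start})$. The successors of a thread with fuel $f$ get fuel $f-1$, with two exceptions:

- a thread that performs a deviation $d$ gets $\max(f-1,F(d))$;
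- a thread with fuel $g$ that receives a message from a thread with fuel $f$ gets $\max(f,g)-1$.

Fuel is only an annotation and does not constrain reductions. A thread gains nothing from deviations that it has not heard of, although they may prolong the run arbitrarily. The next lemma shows that it never runs out all the same.

**Lemma 5.5.** Every thread of every reachable configuration has fuel at least 1.

*Proof.* For this proof only, record two more items in each thread $u$.

- Its *past* $D(u)$ is a set of deviations, initially empty and inherited by successors. A deviating thread adds its deviation, and a receiver adds the past of the sender.
- For each channel it holds, $u$ records the number of messages exchanged on that channel so far. This number travels with a delegated channel. The two holders of a channel always agree on it.

An induction on runs gives the following invariant for every thread $u$:

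> (∗) each $d\in D(u)\cup\{\mathsf{start}\}$ has been performed, and the fuel of $u$ is at least $F(d)$ minus the number of steps taken since then.

Let $u_0$ occur in a finite run $\sigma$. Put $D=D(u_0)$ and let $\rho$ be a maximal $\omega_D$-run. Since $\rho$ ends in $\emptyset$, every thread that occurs in $\rho$ takes a step in it.

We claim that every thread $u$ of $\sigma$ with $D(u)\subseteq D$ occurs in $\rho$, with the same annotations. We use induction on the position at which $u$ appears in $\sigma$. The initial thread is clear. Otherwise $u$ is the successor of a thread $v$ with $D(v)\subseteq D$, so $v$ occurs in $\rho$ and takes a step there.

- If $v$ forks or sends, its successors are determined by $v$ alone.
- Suppose that $v$ chooses at point $q$. If this choice is a deviation in $\sigma$, then the deviation belongs to $D(u)\subseteq D$. If it is not, then $D$ has no deviation at $q$, because $\sigma$ performs all of $D$ and uses $q$ only once. In both cases $\rho$ makes the same choice.
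- Suppose that $v$ receives from $w$ on $x$. Then $D(w)\subseteq D(u)$, so $w$ also occurs in $\rho$ and takes a step there. If $n$ is their common message count for $x$, both steps are part of the $(n+1)$-th exchange on $x$. Channel names are unique within a run, so $\rho$ contains only one such exchange. Hence $v$ and $w$ synchronize with each other and produce $u$.

In particular $u_0$ occurs in $\rho$. By (∗), $\rho$ has performed all of $D$ by that time. Some $d\in D\cup\{\mathsf{start}\}$ is followed by at most $F(d)$ steps of $\rho$, and at least one step is still to come. Applying (∗) again, the fuel of $u_0$ is at least 1. ∎

### 5.3 Types from orthogonality

From now on, threads carry an address, a counter and fuel, and configurations are taken up to renaming of channels. In the finite-control case we use the plan of Lemma 5.4 and take counters modulo $M$, which does not affect the updates.

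Let $\mathcal G$ be the set of the trees of reachable configurations. Distinct trees evolve independently, so:

- **(G1)** if $C\in\mathcal G$ and $C\Rightarrow C'$, then every tree of $C'$ is in $\mathcal G$;
- **(G2)** if $C\in\mathcal G$, then $C\Rightarrow\emptyset$;
- **(G3)** all threads of members of $\mathcal G$ have fuel at least 1.

A *half* is a tree of threads in which one distinguished channel $\bullet$ occurs in only one thread. Joining two halves at $\bullet$, with their other channels renamed apart, gives a tree $A\cdot B$. We write $A\perp B$ if $A\cdot B\in\mathcal G$. For a set $X$ of halves, let $X^\perp=\{B\mid A\perp B\text{ for all }A\in X\}$.

A *fact* is a set $X$ such that $X=X^{\perp\perp}$ and both $X$ and $X^\perp$ are non-empty. A half is *sending* or *receiving* if the holder of $\bullet$ is, respectively, an output or an input on $\bullet$. In either case the half is *ready*.

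**Lemma 5.6.**

1. If $A\perp B$ and both are ready, then one is sending, the other is receiving, and they can synchronize on $\bullet$.
2. Every fact contains a ready half.

*Proof.* For item 1, the holders of $\bullet$ can only move by synchronizing with each other. By (G2) they must be able to move.

For item 2, take $A\in X$, $B\in X^\perp$ and a run from $A\cdot B$ to $\emptyset$. Until the first exchange on $\bullet$, each step involves only descendants of $A$ or only descendants of $B$. Let $A'$ be the half containing $\bullet$ among the descendants of $A$ just before that exchange. It is ready. For every $B'\in X^\perp$, the steps of the descendants of $A$ can be replayed from $A\cdot B'$. So $A'\perp B'$ by (G1), and $A'\in X^{\perp\perp}=X$. ∎

It follows that for every fact $X$, the ready halves of one of $X$ and $X^\perp$ are all receiving, and those of the other are all sending. We call the former fact *negative*.

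Let $u$ be a thread and let $E$ map its channels to facts. Think of $E(z)$ as the set of networks that may be found at the far end of $z$. Let $u[E]$ be the set of trees obtained by attaching to each channel $z$ of $u$ a half from $E(z)$. Let $u[E]_x$ be the set of halves obtained by doing so for all $z\neq x$ and using $x$ as $\bullet$. This set is non-empty and does not depend on $E(x)$.

We call $(u,E)$ a *sequent* if $u[E]\subseteq\mathcal G$. For any channel $x$ of $u$, this is equivalent to $u[E]_x\subseteq E(x)^\perp$.

For a negative fact $Y$, let $O(Y)$ be the set of sequents $J=(u,E)$, up to renaming, such that $u$ is an output on a channel $x$ with $E(x)=Y$. Unless $u$ is $\mathsf{close}\,x$, it has a successor $u'$, and we put

$$N_J=(u'[E]_x)^\perp .$$

**Lemma 5.7.** $N_J$ is a fact.

*Proof.* We have $N_J=N_J^{\perp\perp}$, and $N_J^\perp$ contains the non-empty set $u'[E]_x$. It remains to show that $N_J\neq\emptyset$. Fix a ready $B\in Y$ and, if $u$ delegates $y$, some $B_y\in E(y)$. Attach these to $u$, together with any halves allowed by $E$ on the remaining channels. The result is in $\mathcal G$, so it can synchronize on $x$ by Lemma 5.6(1).

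The reduct has the form $A'\cdot B'$. As the remaining halves vary, $A'$ ranges over all of $u'[E]_x$, whereas $B'$ depends only on $u$, $B$ and $B_y$. By (G1), $B'\in N_J$. ∎

Let $r(f)=2^f-1$. For $f,g\ge1$ we have

$$r(f)=2\,r(f-1)+1,\qquad\quad r(\max(f,g)-1)\le r(g)+r(f-1).\tag{1}$$

We associate a session type with every fact by the following guarded equations, in which $Y$ is negative:

$$
\mathrm{ty}(Y)={!}\{\theta_J^{k_J}.\mathrm{ty}(N_J)\}_{J\in O(Y)}\qquad\quad
\mathrm{ty}(Y^\perp)={?}\{\theta_J^{k_J}.\mathrm{ty}(N_J^\perp)\}_{J\in O(Y)}.
$$

Here, for $J=(u,E)$ with $u$ of fuel $f$, the price is $k_J=r(f-1)$. The message $\theta_J$ is $\mathsf{end}$, $l$ or $\langle\mathrm{ty}(E(y))\rangle$ according to whether $u$ closes $x$, sends $l$ or delegates $y$. By coinduction, $\mathrm{ty}(X^\perp)=\mathrm{ty}(X)^\perp$ for every fact $X$.

**Lemma 5.8.** If $(u,E)$ is a sequent and $u$ has process $P$ and fuel $f$, then the judgment $\{z:\mathrm{ty}(E(z))\}_{z\in\mathrm{fn}(P)}\vdash^{r(f)}P$ is derivable.

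*Proof.* By the coinduction principle, it suffices to show that the judgment of each sequent is the conclusion of a rule other than [t-sub] whose premises are judgments of sequents. By (G3), $f\ge1$. This settles the case of $\mathsf{done}$.

*Choice.* By (G1), every successor of $u$ forms a sequent with $E$. The successor selected by $\omega^*$ has fuel $f-1$, so [t-choice] applies.

*Fork without a channel.* Facts are non-empty, so by (G1) each of the two successors forms a sequent with the appropriate restriction of $E$. Rule [t-par] applies by (1).

*Fork with a channel $x$.* Let $u_0,u_1$ be the successors, and put $X_i=u_i[E]_x$ and $Z=X_0^\perp$. By (G1), $X_1\subseteq Z$. Also $X_0\subseteq Z^\perp$, so $Z$ is a fact. We obtain sequents by mapping $x$ to $Z$ for $u_0$ and to $Z^\perp$ for $u_1$. The two types of $x$ are dual, and [t-cut] applies by (1).

*Output on $x$.* The halves of $u[E]_x\subseteq E(x)^\perp$ are sending, so $E(x)$ is negative and $J=(u,E)$ indexes a summand of $\mathrm{ty}(E(x))$. If $u$ is $\mathsf{close}\,x$, then [t-close] applies because $k_J<r(f)$. Otherwise, map $x$ to $N_J$ and keep $E$ on the other channels of $u'$. This is a sequent by the definition of $N_J$. Its rank satisfies $r(f-1)+k_J<r(f)$, so [t-select] or [t-send] applies.

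*Input on $x$.* Write the sequent as $(v,H)$, let $g$ be the fuel of $v$, and put $Y=H(x)^\perp$. The halves of $v[H]_x\subseteq Y$ are receiving. So $Y$ is negative and $x$ has the input type $\mathrm{ty}(Y^\perp)$. We must handle each of its summands.

Take $J=(u,E)\in O(Y)$, with $u$ of fuel $f$, renamed so that $u$ and $v$ share exactly $x$. Since $u[E]_x\subseteq Y^\perp$, every half of $u[E]_x$ is orthogonal to every half of $v[H]_x$. By Lemma 5.6(1), $u$ and $v$ can synchronize. Hence $\theta_J$ is a message that $v$ accepts.

Let $v'$ be the successor of $v$. Let $H'$ be $H$ without $x$, extended with $y\mapsto E(y)$ if $u$ delegates $y$. If $\theta_J=\mathsf{end}$, then $(v',H')$ is a sequent by (G1). Otherwise (G1) gives $v'[H']_x\subseteq(u'[E]_x)^\perp=N_J$, so extending $H'$ with $x\mapsto N_J^\perp$ yields a sequent.

In either case, the types in this sequent are those required by the premise for the summand $J$. Its rank is $r(\max(f,g)-1)\le r(g)+k_J$ by (1). So [t-wait], [t-branch] or [t-receive] applies. ∎

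*Proof of Theorem 3.4.* Soundness was proved in Section 4. The initial thread is by itself a member of $\mathcal G$, so it forms a sequent with the empty map. Lemma 5.8 gives $\emptyset\vdash^{r(F(\mathsf{start}))}P_0$, which completes item 1.

In the finite-control case there are finitely many addresses and counters, and fuel lies between $1$ and $M$. So $\mathcal G$ is finite. Every half in a fact, and every thread in a sequent, is part of a member of $\mathcal G$. Hence there are finitely many facts and sequents up to renaming, which proves item 2. ∎

**Remark 5.9.** Infinite derivations cannot be avoided in general, even for recursively defined processes. A counter can be represented by a chain of threads $z!\mathsf{succ}.z!x.\mathsf{close}\,z$ ending in $z!\mathsf{zero}.\mathsf{close}\,z$. So a recursive process can simulate a Minsky machine. Let it choose, before each step, between continuing and emptying its counters in order to terminate. Let it loop forever if the machine halts. It is fairly terminating exactly when the machine does not halt. Therefore no sound and complete system has recursively enumerable typability. ∎

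## 6. Subtyping

By Theorem 3.4, variance needs no restriction when types carry prices. We now consider *plain* types, which have no prices and no repeated summands. They are the possibly infinite trees generated by

$$T,S,U,V::=p\,\mathsf{end}\;\mid\; p\{l:T_l\}_{l\in L}\;\mid\; p\langle U\rangle.T\qquad(L\ne\emptyset)$$

with duality defined as before. As in [CP22a], a type stands for a server that may produce all the outputs that it lists:

$$
\begin{array}{ll}
[\![{!}\mathsf{end}]\!]_x=\mathsf{close}\,x & [\![{?}\mathsf{end}]\!]_x=\mathsf{wait}\,x.\mathsf{done}\\[2pt]
[\![{!}\{l:T_l\}_{l\in L}]\!]_x=\bigoplus_{l\in L}x!l.[\![T_l]\!]_x & [\![{?}\{l:T_l\}_{l\in L}]\!]_x=x?\{l:[\![T_l]\!]_x\}_{l\in L}\\[2pt]
[\![{!}\langle U\rangle.T]\!]_x=(y)(x!y.[\![T]\!]_x\parallel[\![U^\perp]\!]_y) & [\![{?}\langle U\rangle.T]\!]_x=x?(y).([\![U]\!]_y\parallel[\![T]\!]_x)
\end{array}
$$

The choice ranges over an enumeration of $L$, with repetitions if $L$ is finite.

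**Definition 6.1 (fair subtyping).** A process $R$ with $\mathrm{fn}(R)=\{x\}$ is a *client* of $T$ if $(x)(R\parallel[\![T]\!]_x)$ is fairly terminating. We say that $T$ is a *fair subtype* of $S$ if every client of $T$ is a client of $S$.

This is the definition of [CP22a], except that clients are arbitrary processes and both parties must terminate.

Define $T{\downarrow}$ inductively: $p\,\mathsf{end}{\downarrow}$ holds; $p\{l:T_l\}{\downarrow}$ holds if some $T_l{\downarrow}$; and $p\langle U\rangle.T{\downarrow}$ holds if $U{\downarrow}$ and $T{\downarrow}$. A type is *bounded* if all of its subtrees, including payloads, satisfy $\downarrow$. This is the higher-order analogue of a fairly terminating type.

For bounded $T$, we call the configuration $[\![T^\perp]\!]_x,[\![T]\!]_x$ a *mirror*. Mirrors are fairly terminating. Indeed, any reduct of a mirror becomes a union of mirrors once the finitely many exchanges already begun are completed, and a mirror reduces to $\emptyset$ by induction on $\downarrow$.

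Table 3 defines, coinductively, judgments $T\leqslant_\alpha S$ with ordinal ranks. Here $\#$ is the natural (Hessenberg) sum. It is commutative, associative and strictly monotone, and it agrees with $+$ on $\mathbb N$.

| Rule | Conclusion | Premises | Conditions |
|---|---|---|---|
| f-end | $p\,\mathsf{end}\leqslant_\alpha p\,\mathsf{end}$ | | |
| f-in | ${?}\{l:T_l\}_{L}\leqslant_\alpha{?}\{l:S_l\}_{K}$ | $T_l\leqslant_{\alpha_l}S_l$ for $l\in L$ | $L\subseteq K$, all $\alpha_l\le\alpha$ |
| f-out-1 | ${!}\{l:T_l\}_{L}\leqslant_\alpha{!}\{l:S_l\}_{L}$ | $T_l\leqslant_{\alpha_l}S_l$ for $l\in L$ | all $\alpha_l\le\alpha$ |
| f-out-2 | ${!}\{l:T_l\}_{L}\leqslant_\alpha{!}\{l:S_l\}_{K}$ | $T_l\leqslant_{\alpha_l}S_l$ for $l\in K$ | $K\subseteq L$, some $\alpha_l<\alpha$ |
| f-receive | ${?}\langle U\rangle.T\leqslant_\alpha{?}\langle V\rangle.S$ | $U\leqslant_\beta V$ and $T\leqslant_\gamma S$ | $\max(\beta,\gamma)\le\alpha$ |
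| f-send | ${!}\langle U\rangle.T\leqslant_\alpha{!}\langle V\rangle.S$ | $U^\perp\leqslant_\beta V^\perp$ and $T\leqslant_\gamma S$ | $\beta\mathbin{\#}\gamma\le\alpha$ |

*Table 3. Inference system for higher-order fair subtyping.*

The first four rules adapt the ranked presentation of [CDP22]. The last two describe variance. In [f-send], contravariance must be expressed through duals, because fair subtyping is not closed under duality.

**Example 6.2.** Let $U={!}\{a:{!}\mathsf{end},\,b:{!}\mathsf{end}\}$ and $V={!}\{a:{!}\mathsf{end}\}$. Then $U\leqslant_1V$ holds, but $U\leqslant_0V$ does not. Consider

$$T_1={?}\{\mathsf{more}:{?}\langle U\rangle.T_1,\ \mathsf{stop}:{?}\mathsf{end}\}\qquad T_2={?}\{\mathsf{more}:{!}\langle U^\perp\rangle.T_2,\ \mathsf{stop}:{?}\mathsf{end}\}$$

and let $S_1$ and $S_2$ be defined likewise with $V$ in place of $U$. We have $T_1\leqslant_1S_1$. On the other hand, $T_2\leqslant_\alpha S_2$ would require $1\mathbin{\#}\alpha\le\alpha$.

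Indeed, a client of $T_2$ can keep asking for channels until it reads $b$ on one of them, and this never happens with $S_2$. A client of $T_1$ cannot do the same. By linearity, the thread that keeps the other end of a delegated channel is cut off from the thread that keeps $x$. ∎

We need some terminology about pairs of types.

- If a pair has the shape of a conclusion in Table 3, including the conditions on label sets, its *children* are the pairs in the premises. Otherwise it is a *clash*.
- A pair of label outputs with $K\subsetneq L$ is *narrowing*.
- $\mathcal P$ is the set of pairs reachable from $(T,S)$ through children, and $\mathcal Z\subseteq\mathcal P$ is the set of pairs from which no narrowing pair is reachable.

A *trap* is a non-empty set $\mathcal D\subseteq\mathcal P$ such that

- **(a)** all children of a pair of label outputs in $\mathcal D$ are in $\mathcal D$;
- **(b)** from every pair in $\mathcal D$ there is a path within $\mathcal D$ to a *critical* pair. A pair is critical if it is narrowing, or if it is a pair of channel outputs with one child in $\mathcal D$ and the other outside $\mathcal Z$.

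**Theorem 6.3.** For bounded $T$ and arbitrary $S$, the following are equivalent:

1. $T$ is a fair subtype of $S$;
2. $T\leqslant_\alpha S$ for some $\alpha$;
3. $\mathcal P$ contains no clash and no trap.

For regular, finitely branching types these conditions are decidable in polynomial time.

*Proof.* **(2) implies (1).** A *twin* consists of two configurations, its *left* and *right* versions, that coincide except on *server threads*. The left version of a server thread has one of the forms below. Its right version has $S'$ and $V$ in place of $T'$ and $U$.

- $[\![T']\!]_x$, $x!l.[\![T']\!]_x$ or $x!y.[\![T']\!]_x$, equipped with a derivation of $T'\leqslant_\alpha S'$. Its weight is $\alpha$.
- $[\![U]\!]_y\parallel[\![T']\!]_x$, equipped with derivations of $U\leqslant_\beta V$ and $T'\leqslant_\gamma S'$. Its weight is $\max(\beta,\gamma)$.
- $\mathsf{done}$, with weight $0$.

The weight of a tree is the natural sum of the weights of its server threads. When both versions take corresponding steps, the result is a twin. No resulting tree is heavier than the tree it comes from, except after a choice governed by [f-out-2]. In particular, the fork of $[\![U]\!]_y\parallel[\![T']\!]_x$ places its two threads in different trees.

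Call a twin *good* if its left version is fairly terminating. A client $R$ of $T$ gives the good twin with versions $R,[\![T]\!]_x$ and $R,[\![S]\!]_x$. Every step of the right version of a good twin is matched by the left version, and the result is good. The only doubtful case is the input of a label in $K\setminus L$. It cannot occur, because it would block two threads of the left version forever.

It remains to show that the right version of a good twin tree reduces to $\emptyset$. We use lexicographic induction on its weight and on the length of a shortest run of its left version to $\emptyset$. Consider the first step of such a run.

If it is a server choice governed by [f-out-2], select instead, in both versions, a label with $\alpha_l<\alpha$. The twin stays good and its weight decreases. Otherwise the right version can match the step. Each resulting tree is good, is no heavier, and has a shorter run to $\emptyset$.

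**(3) implies (2).** A *ranking* is a partial function from $\mathcal P$ to ordinals with the following property. Each pair in its domain satisfies the condition of an applicable rule, and the children whose ranks are compared in that condition are in the domain. For [f-out-2], one child suffices.

The conditions are monotone, so the pointwise minimum $\rho$ of all rankings is a ranking, and it has the largest possible domain. The constant $0$ is a ranking on $\mathcal Z$, so $\rho$ is $0$ on $\mathcal Z$. If $\rho$ is total, it provides the required derivation.

Otherwise let $\mathcal D=\mathcal P\setminus\mathrm{dom}\,\rho$. We show that $\mathcal D$ is a trap, which contradicts (3). Property (a) holds because a pair of label outputs with a ranked child can be ranked by [f-out-2].

Suppose that (b) fails for some $d\in\mathcal D$. Let $\mathcal E$ be the set of pairs reachable from $d$ within $\mathcal D$. Extend $\rho$ to $\mathcal E$ with a constant $\lambda$ that bounds all of its values. Every child of a pair in $\mathcal E$ now has rank at most $\lambda$, which settles [f-in] and [f-receive]. Label outputs in $\mathcal E$ are not narrowing, so [f-out-1] applies to them.

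A pair of channel outputs in $\mathcal E$ has a child in $\mathcal D$, for otherwise it could already be ranked. It is not critical, so its other child is in $\mathcal Z$, and $\lambda\mathbin{\#}0=\lambda$. We have obtained a ranking defined at $d$, which is impossible.

**(1) implies (3).** Suppose that $\mathcal P$ contains a clash. The process $[\![T^\perp]\!]_x$ is a client of $T$. Against $[\![S]\!]_x$, it can reach a configuration containing $[\![T'^\perp]\!]_z,[\![S']\!]_z$ for any $(T',S')\in\mathcal P$. For a clash, these two threads can get stuck. So (1) fails.

Now suppose that there is no clash but there is a trap $\mathcal D$. We build a client that keeps track of the pair $(T',S')$ reached by each channel it holds. It uses two operations.

To *release* a channel, the client forks off $[\![T'^\perp]\!]$ on it.

To *walk* along a path of $\mathcal P$, the client acts as follows at each pair. At a label input, it sends the label that leads to the next pair. At a label output, it accepts all labels of $T'$. At a channel exchange, it receives a channel or sends a new one, keeps the channel that corresponds to the next pair, and releases the other. Sending is implemented by one of

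$$(y)(x!y.R'\parallel[\![U^\perp]\!]_y)\qquad\text{and}\qquad(y)(x!y.[\![T'']\!]_x\parallel R'),$$

where $U$ is the payload of $T'$, $T''$ is the dual of its continuation, and $R'$ is the rest of the client. Both forms are linear.

A walk is *interrupted* if the server sends a label of $S'$ that is not on the path. A label of $T'$ that is not in $S'$ is a *surprise*. Upon any surprise, the client releases all its channels and stops.

The client first walks from $(T,S)$ to $\mathcal D$. If interrupted, it releases its channel and stops. It then repeats the following round, with its *main* channel at a pair in $\mathcal D$.

- It walks within $\mathcal D$ to a critical pair. If interrupted, it starts a new round. This is possible by (a).
- If the critical pair is narrowing, it receives one more label. Unless that label is a surprise, the main channel is still in $\mathcal D$ by (a).
- Otherwise it receives a channel and keeps both channels. One is at a pair in $\mathcal D$ and becomes the main channel. With the other, which is outside $\mathcal Z$, it walks to a narrowing pair and receives one more label. It releases this second channel afterwards, or as soon as this walk is interrupted.

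Every round performs at least one action, so this defines a process $R$.

Against $[\![T]\!]_x$, released channels give rise to reducts of mirrors. From any reachable configuration in which the client has not stopped, let the server select the labels on the client's current path, followed by a surprise. This can be thwarted only by a label that the server has already selected. There are finitely many of those, so after finitely many attempts the client stops. Only reducts of mirrors then remain. Hence $R$ is a client of $T$.

Against $[\![S]\!]_x$, the server can follow the initial walk into $\mathcal D$. No surprise can occur afterwards, so the client holds a main channel forever. Hence $R$ is not a client of $S$.

**Decidability.** For regular types, $\mathcal P$ has quadratic size and $\mathcal Z$ is computed by reachability. Traps are closed under union. So the largest trap, if any exists, is found by starting from $\mathcal P$ and repeatedly deleting the pairs that violate (a) or (b). ∎

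**Remark 6.4.** Theorem 6.3 compares the servers denoted by two types, as fair subtyping does in [CP22a]. We do not claim that this relation can replace the invariant one in the cast rule of [CP22b]. Subsumption inside arbitrary processes is covered by Definition 3.2 and Theorem 3.4. ∎

## 7. Concluding Remarks

We have shown that fair termination of linear session processes always has a local explanation. It consists of a natural number for each thread and a price for each message, checked against dual types. We have also determined the variance that fair subtyping allows on bounded higher-order types.

The style of our typing rules is not new. Paying for work with potential carried by messages comes from Das, Hoffmann and Pfenning [DHP18]. Measure-annotated session types have been applied to termination properties by Dal Lago and Padovani [DLP24], Dagnino and Padovani [DP24], and Padovani and Zavattaro [PZ25]. The last of these works also has a subtyping relation closed under duality. Our soundness proof follows their method. Repeated summands act as union and intersection types, whose connection with sessions was studied by Padovani [Pad10]. Our contribution on this side is completeness.

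The closest earlier result is the relative completeness theorem of Dagnino and Padovani [DP24], which covers a particular class of well-behaved processes. Van Glabbeek, Höfner and Horne [GHH21] and Pischke and Yoshida [PY26] prove completeness results for liveness properties of a single multiparty session, without delegation or session creation. Dal Lago et al. [DVMY19] use intersection types to characterize the good behavior of a fragment of the π-calculus. We know of no earlier completeness theorem for fair termination that covers arbitrary infinite-state processes with delegation.

Fair subtyping was developed by Padovani [Pad16]. Its complete characterizations in [CP22a] and, for asynchronous communication, in [BPZ25] are first-order. The systems of [CP22b, CDP22] keep payloads invariant. Horne and Padovani [HP24] study a subtyping for types with least and greatest fixed points that preserves termination, which is a different property.

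Our proofs adapt several classical ideas. Rule [t-choice] is a form of the method of helpful directions [Fra86]. Lemma 5.3 rests on the link between fairness and Baire category [VV12]. Lemma 5.4 follows the counting argument for universal traversal sequences [AKLLR79]. Lemma 5.5 uses determinacy in the manner of Kahn networks [Kah74], and Section 5.3 borrows its facts from phase semantics [Gir87].

The results have limits. Linearity forces an acyclic topology, as in [CP22b], and Section 5.3 relies on this. We have not treated multiparty sessions or races, and Theorem 6.3 assumes that the subtype is bounded. We do not know whether finite derivations exist for all finite-state processes, including those that create unboundedly many sessions over time. Our proofs have not been mechanized.
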